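# Nesterov's gradient method avoids degenerate saddle points that trap the gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limits of Nesterov's accelerated gradient method, and of a second order dynamical system with vanishing damping $\alpha/t$ that models it, for a smooth nonconvex objective function. The known avoidance theorems for such methods concern saddle points at which the Hessian has a negative eigenvalue. We show that vanishing damping achieves more. If $\alpha<5$, in particular for Nesterov's value $\alpha=3$, then for almost all initial positions and velocities the limit satisfies a third order optimality condition. If its Hessian has at most one zero eigenvalue, the limit is a local minimizer up to order four. Every saddle with nonsingular cubic part that attracts the gradient flow with positive probability is avoided. The value $5$ is sharp, and for a saddle of corank one and odd order $p$ the exact threshold is $(p+2)/(p-2)$. We also give least squares problems on $\mathbb R^m$ for which Nesterov's method finds the global minimizer almost surely, whereas the gradient flow finds it with probability at most $2^{-m}$.

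## 1 Introduction

Su, Boyd and Candès [21] identified the equation
$$\ddot x(t)+\frac{\alpha}{t}\dot x(t)+\nabla g(x(t))=0,\tag{1}$$
with $\alpha=3$, as the small step limit of Nesterov's method [17]. For convex $g$ and $\alpha\ge3$ they obtained the rate $\mathcal O(1/t^2)$ for the values. Convergence of the trajectories was proved by Attouch, Chbani, Peypouquet and Redont [4] for $\alpha>3$, and by Jang and Ryu [12] for $\alpha=3$; see also [6]. These results impose no upper bound on $\alpha$.

Alecsa, László and Pinţa [1] inserted the velocity into the argument of the gradient, so that Nesterov's method becomes an explicit discretization of the equation. A similar system was introduced by Muehlebach and Jordan [16]. The paper [1] develops the convex theory and proposes two further problems: the analysis of the resulting algorithms, and the nonconvex case.

For nonconvex $g$ one wants to know which critical points can be limits. A critical point is a *strict saddle* if its Hessian has a negative eigenvalue. Gradient descent avoids strict saddles from almost every starting point [13, 20]. Analogous results hold for the heavy ball method [18], for methods of Nesterov type [9], and for systems with Hessian driven damping [14]. Generic convergence to local minimizers under vanishing damping was studied in dimension one in [7].

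Strict saddle theory gives no information when the Hessian is positive semidefinite and singular. For gradient descent the conclusion is then false: on $g(x)=x^3$ it converges to $0$ from every small positive starting point. Anandkumar and Ge [2] escape such points with an algorithm that uses third derivatives. We show that Nesterov's recursion, with no noise, restart or higher derivatives, avoids a large class of them.

Our model is a classical scalar problem. For $g(x)=x^p$, equation (1) is the Emden–Fowler equation. The behaviour of its positive solutions changes at
$$\alpha_p:=\frac{p+2}{p-2},$$
where $p$ is the critical Sobolev exponent in dimension $\alpha+1$; see Fowler [10]. The same value separates two regimes of convex convergence rates in Aujol, Dossal and Rondepierre [5]. We are not aware of an earlier saddle avoidance theorem based on this threshold.

### 1.1 The dynamical system, the algorithm and their limits

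Except in the examples and in Section 4, we assume that $g\in C^\infty(\mathbb R^m)$ and $\|\nabla^2g\|\le L$. Let $\alpha>0$, $\beta\in\mathbb R$ and $\gamma>0$. We consider the system of [1],
$$\ddot x(t)+\frac\alpha t\dot x(t)+\nabla g(z(t))=0,\qquad z(t)=x(t)+b(t)\dot x(t),\qquad b(t)=\gamma+\frac\beta t,\tag{2}$$
for $t\ge t_0>0$, and its discretization
$$x_{n+1}=x_n+a_n(x_n-x_{n-1})-s\nabla g(z_n),\qquad z_n=x_n+b_n(x_n-x_{n-1}),\qquad n\ge1,\tag{3}$$
where
$$a_n=\frac n{n+\alpha},\qquad b_n=\frac{\gamma n+\beta}{n+\alpha},\qquad 0<sL\max\{1,\gamma,|\gamma+\beta|\}<1 .$$
Nesterov's method is the case $\gamma=1$, $\beta=0$, with any step size $s<1/L$.

The *initial data* are $(x(t_0),\dot x(t_0))$, respectively $(x_0,x_1)$. The words "null" and "almost all" refer to Lebesgue measure on $\mathbb R^{2m}$. For (2), convergence to $x^*$ means $(x(t),\dot x(t))\to(x^*,0)$. Every limit is a critical point. The *basin* of $x^*$ is the set of initial data whose trajectory converges to $x^*$.

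Let $x^*$ be a critical point with $K=\ker\nabla^2g(x^*)\ne\{0\}$. Its *corank* is $d=\dim K$, and $\Pi$ denotes the orthogonal projection onto $K$. By the implicit function theorem there is a smooth local map $\eta:K\to K^\perp$ with $\eta(0)=0$, $D\eta(0)=0$ and $\nabla g(x^*+y+\eta(y))\in K$. Put
$$\varphi(y)=g(x^*+y+\eta(y))-g(x^*).$$

**Definition 1.** If the Taylor series of $\varphi$ is not zero, its first nonzero homogeneous term $P$ is the *leading form* of $x^*$. The degree $p\ge3$ of $P$ is the *order* of $x^*$. We call $P$ *one-sided* if there is $e\in K$ such that
$$\langle\nabla P(y),e\rangle>0\quad\text{for all }y\in K\setminus\{0\}.$$

If $\nabla^3g(x^*)$ does not vanish on $K$, then $P(y)=\frac16\nabla^3g(x^*)[y,y,y]$. In corank one, $P$ is one-sided exactly when $p$ is odd.

**Remark 1.** For critical points with positive semidefinite Hessian we prove the following, both for (2) and for (3).

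**1.** If $P$ is one-sided and $\alpha<\alpha_p$, the basin is null. If $P$ is negative definite, the basin is null for every $\alpha$ (Theorem 6).

**2.** If $P$ has a positive strict local minimum on the unit sphere of $K$ and $\alpha\ge\alpha_p$, the basin has nonempty interior (Theorem 7).

**3.** Consequently, for every $g$ and every $\alpha<\alpha_3=5$, almost all limits satisfy a third order optimality condition. Saddles of corank one and finite order are classified completely (Theorem 8).

**4.** If $p=3$, $\nabla P$ vanishes only at $0$, and the gradient flow converges to $x^*$ from a set of positive measure, then the basin of $x^*$ is null for $\alpha<5$ (Theorem 10).

### 1.2 Two examples

**1.** Let $g(x)=\frac12|Bx^3-c|^2$, where the cube is taken componentwise and $B$ is injective. For $c$ outside finitely many hyperplanes, $g$ has $2^m$ critical points. One is the global minimizer, and all the others are non-strict saddles. The gradient flow preserves the sign of each coordinate. From a starting point with independent uniformly random signs, it therefore reaches the minimizer with probability at most $2^{-m}$.

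**2.** Let $g(X)=\frac12\|X^3-B\|_F^2$ on the space of symmetric matrices, where the symmetric matrix $B$ has distinct nonzero eigenvalues. The gradient flow has the form $\dot X=N(t)X+XN(t)^T$, so it preserves the signature of $X$. It fails whenever the initial signature is wrong. For this obstruction in deep matrix factorization see [8].

In Section 4 we show that, in both examples and for every $\alpha<5$, the system (2) and Nesterov's method with small steps converge almost surely to the global minimizer.

### 1.3 The organization of the paper

Section 2 treats the linearized dynamics and derives an equation for the motion along the kernel of the Hessian. Section 3 contains the main results. The idea is that a trajectory converging to a one-sided saddle must lie, at time $n$, in a region of $K\times K$ of volume about $n^{-\alpha_pd}$, whereas the dynamics contracts this volume only by the factor $n^{-\alpha d}$. In Section 4 we prove convergence to local minimizers and verify the examples. Section 5 concludes.

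## 2 The dynamics near a critical point

In Sections 2 and 3 we translate so that $x^*=0$ and $g(0)=0$. For the algorithm we replace $g$ by $sg$, so that $s=1$. Proofs are written for (3). For (2), differences become derivatives and sums become integrals, and we give the formulas wherever something else changes.

### 2.1 On the linearization

Let $X_n=(x_n,x_n-x_{n-1})$ for (3) and $X_n=(x(n),\dot x(n))$ for (2), and write $X_{n+1}=T_n(X_n)$. Each $T_n$ is a diffeomorphism of $\mathbb R^{2m}$. For (3) this holds because $|b_n|L<a_n$, which makes $v\mapsto a_nv-\nabla g(x+b_nv)$ a diffeomorphism. Hence we may test whether a basin is null, or has interior points, at any time $N$.

For (3) we have $DT_n(X_n)=M_n(\nabla^2g(z_n))$, where
$$M_n(H)=\begin{pmatrix}I-H&a_nI-b_nH\\-H&a_nI-b_nH\end{pmatrix}.$$
For (2) put $z_n=z(n)$ and
$$M_n(H)=\exp\begin{pmatrix}0&I\\-H&-\frac\alpha nI-b(n)H\end{pmatrix}.$$
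Along bounded trajectories of (2), Gronwall's lemma gives
$$DT_n(X_n)=M_n(\nabla^2g(z_n))+\mathcal O\Big(n^{-2}+\int_n^{n+1}|\dot z|\,dt\Big).\tag{4}$$

In both cases $DT_n(X)$ tends to a matrix $M$ as $n\to\infty$ and $X\to0$. Each eigenvalue $\lambda$ of $\nabla^2g(0)$ contributes two eigenvalues of $M$. For (3) they are the roots of
$$\chi(\mu)=\mu^2-(2-(1+\gamma)\lambda)\mu+1-\gamma\lambda ,$$
and we note that $\chi(1)=\lambda$ and $\chi(-1)=4-(1+2\gamma)\lambda>0$. For (2) they are the exponentials of the roots of $\mu^2+\gamma\lambda\mu+\lambda$. Thus both lie in the open unit disc if $\lambda>0$, both equal $1$ if $\lambda=0$, and one exceeds $1$ if $\lambda<0$.

**Lemma 2.** *Let $\mathbb R^{2m}=S\oplus F$ be an $M$-invariant splitting. Suppose that the eigenvalues of $M$ have modulus greater than $\nu>0$ on $S$ and less than $\nu$ on $F$. Then there are norms on $S$ and $F$, an open ball $U$ around $0$ and an index $n_0$ with the following property.*

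*Let $n\ge n_0$ and $|\xi_F|\le|\xi_S|$. Let $\xi'$ be either $DT_n(X)\xi$ with $X\in U$, or $T_n(X+\xi)-T_n(X)$ with $X,X+\xi\in U$. Then*
$$|\xi'_F|\le|\xi'_S|\quad\text{and}\quad|\xi'_S|\ge\nu|\xi_S| .$$

**Proof.** Choose $\varepsilon>0$ and norms such that $|M\xi|\ge(\nu+\varepsilon)|\xi|$ on $S$ and $|M\xi|\le(\nu-\varepsilon)|\xi|$ on $F$. We have $\xi'=M'\xi$, where $M'$ is an average of values of $DT_n$ on $U$. It suffices to take $U$ so small and $n_0$ so large that $M'$ is close to $M$. ∎

The next result is standard in spirit [9, 13, 20]. We prove it in the form that we need.

**Proposition 3.** *The set of initial data whose trajectory converges to a strict saddle is null.*

**Proof.** At a strict saddle, Lemma 2 applies with $S\ne\{0\}$ and $\nu>1$. Fix $N\ge n_0$ and consider the states $X_N$ whose trajectories remain in $U$ for $n\ge N$. Two of them cannot differ by a nonzero vector of $S$, since their trajectories would separate exponentially. By Fubini's theorem these states form a null set. Countably many such balls cover all the points $(x^*,0)$ with $x^*$ a strict saddle, and the claim follows. ∎

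### 2.2 On the motion along the kernel of the Hessian

Let $A$ be the restriction of $\nabla^2g(0)$ to $K^\perp$, and put $u(x)=x-\Pi x-\eta(\Pi x)$. Since $\nabla g(y+\eta(y))=\nabla\varphi(y)$, we have
$$\nabla g(x)=\nabla\varphi(\Pi x)+Au(x)+\mathcal O(|x|\,|u(x)|).\tag{5}$$
The first two terms are orthogonal. Hence, if $\nabla P$ vanishes only at $0$, then near $0$
$$|\nabla g(x)|\ge c\big(|\Pi x|^{p-1}+|u(x)|\big),\tag{6}$$
and the critical point is isolated. This applies when $P$ is one-sided or definite.

From now on, until Theorem 8, assume that $\nabla^2g(0)\succeq0$ and that $0$ has order $p$. Choose a norm on $K^\perp\times K^\perp$ in which $M$ is a strict contraction. Set
$$y_n=\Pi x_n,\qquad v_n=y_n-y_{n-1},\qquad u_n=u(x_n),$$
$$r_n=\|(u_n,u_n-u_{n-1})\|,\qquad E_n=|y_n|^p+|v_n|^2 .$$
For (2), set $v=\dot y$ and $r=\|(u,\dot u)\|$, using a Lyapunov norm for $\ddot u+\gamma A\dot u+Au=0$.

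**Lemma 4.** *There are $\delta,C>0$ and $\theta\in(0,1)$ such that, whenever $n$ is large and $|X_n|\le\delta$,*
$$v_{n+1}=a_nv_n-\nabla P(y_n)+R_n,\qquad |R_n|\le C\big(r_n+E_n+|y_n|^{p-2}|v_n|\big),\tag{7}$$
$$r_{n+1}\le(1-\theta)r_n+CE_n.\tag{8}$$
*For (2) we have $\dot v=-\frac\alpha tv-\nabla P(y)+R$, with the same bound on $R$, and $\dot r\le-\theta r+CE$ almost everywhere.*

**Proof.** Put $G_n=\nabla g(z_n)$. We have $\Pi z_n=y_n+b_nv_n$, and Taylor's formula for $\eta$ gives
$$u(z_n)=u_n+b_n(u_n-u_{n-1})+\mathcal O(|v_n|^2).\tag{9}$$
Since $\nabla\varphi(y)=\nabla P(y)+\mathcal O(|y|^p)$, formula (5) yields
$$G_n=\nabla P(y_n)+\mathcal O\big(r_n+E_n+|y_n|^{p-2}|v_n|\big).$$
Projecting (3) onto $K$ proves (7). We also obtain $|G_n|\le C(r_n+|y_n|^{p-1}+|v_n|^2)$.

Now project (3) onto $K^\perp$ and expand $\eta$ at $y_n$. This gives
$$u_{n+1}-u_n-a_n(u_n-u_{n-1})=-(I-\Pi)G_n+D\eta(y_n)\Pi G_n+\mathcal O(|v_n|^2+|G_n|^2).$$
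By (5), (9) and $D\eta(y)=\mathcal O(|y|)$, the right side equals
$$-A\big(u_n+b_n(u_n-u_{n-1})\big)+\mathcal O(\delta r_n+E_n).$$
So the pair $(u_n,u_n-u_{n-1})$ is advanced by $M$, up to an error $\mathcal O((\delta+1/n)r_n+E_n)$. This proves (8).

For (2), the same estimates are applied to the identity
$$\ddot u+\tfrac\alpha t\dot u=-(I-\Pi)G+D\eta(y)\Pi G-D^2\eta(y)[v,v].\qquad∎$$

## 3 Analysis of the basins

### 3.1 Decay estimates for the convergent trajectories

Put $k=2/(p-2)$, so that $\alpha_p=1+2k$ and $kp=2k+2$. The first estimates of the next lemma have exponents that do not depend on $\alpha$. Their proof adapts the test function method of [15].

**Lemma 5.** *Let $P$ be one-sided or negative definite. Every trajectory converging to $0$ satisfies*
$$|y_n|=o(n^{-\kappa})\ \text{ for all }\kappa<k,\qquad \sum_n n^\sigma(E_n+r_n)<\infty\ \text{ for all }\sigma<\alpha_p .$$
*If $P$ is negative definite, then also $\sum_n n^\alpha E_n<\infty$.*

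**Proof.** *Step 1: weighted inequalities.* For $0\le\tau\le5$ and $T\ge1$ let
$$\rho_n=n^\tau(1+n/T)^{-7}.$$
These weights are summable, and $|\rho_{n+1}-\rho_n|\le C\rho_n/n$. All sums start at a fixed large index. Constants may depend on the trajectory, but not on $T$. Since $\rho_n\le n^5$, finitely many terms of any sum can be included in such a constant.

From (8) we get
$$\sum\rho_nr_n\le C+C\sum\rho_nE_n.\tag{10}$$
By (7) and Euler's identity,
$$\langle y_{n+1},v_{n+1}\rangle-a_n\langle y_n,v_n\rangle=|v_{n+1}|^2-pP(y_n)+\langle y_n,R_n\rangle.\tag{11}$$
The last term is $o(r_n+E_n)$, because $y_n\to0$ and $|y_n|^{p-1}|v_n|\le|y_n|^{(p-2)/2}E_n$.

Multiply (11) by $\rho_{n+1}$ and sum by parts. The left side contributes at most $C+C\sum\rho_n|y_n||v_n|/n$. Using (10) and Young's inequality, we find for every $\varepsilon>0$ that
$$\sum\rho_n\big(|v_n|^2-pP(y_n)\big)\le C_\varepsilon+C_\varepsilon\sum\rho_n\frac{|y_n|^2}{n^2}+\varepsilon\sum\rho_nE_n.\tag{12}$$

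If $P$ is one-sided, then $\langle\nabla P(y),e\rangle\ge c|y|^{p-1}$. Take the scalar product of (7) with $\rho_ne$ and sum by parts. By (10) and the inequality $|y|^{p-2}|v|\le\varepsilon|y|^{p-1}+C_\varepsilon|v|^{p-1}$, we obtain
$$\sum\rho_n|y_n|^{p-1}\le C+C\sum\rho_n\Big(E_n+\frac{|v_n|}n\Big).\tag{13}$$

*Step 2: improving the exponent.* Suppose that $|y_n|=o(n^{-\kappa})$ for some $\kappa\in[0,k)$. This holds for $\kappa=0$. Fix $\sigma\in(\kappa,1+2\kappa)$ and take $\tau=\sigma$. Then $\sum\rho_n|y_n|^2/n^2\le C$.

If $P$ is negative definite, (12) gives $\sum\rho_nE_n\le C$ at once. If $P$ is one-sided, (12) gives
$$\sum\rho_nE_n\le C+C\sum\rho_n|y_n|^p .$$
On the other hand, (13) with the weight $n^{-\kappa}\rho_n$ gives
$$\sum\rho_nn^{-\kappa}|y_n|^{p-1}\le C+C\sum\rho_n\big(E_n+n^{-2-2\kappa}\big)\le C+C\sum\rho_nE_n .$$
Since $|y_n|^p=o(1)\,n^{-\kappa}|y_n|^{p-1}$, these two inequalities again imply $\sum\rho_nE_n\le C$.

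Letting $T\to\infty$ and using (10), we get $\sum n^\sigma(E_n+r_n)<\infty$ in both cases. The increments of the sequence $n^\sigma|y_n|^{1+p/2}$ are bounded by
$$Cn^\sigma\big(E_n+E_{n+1}+|y_n|^2/n^2\big),$$
which is summable. So this sequence is bounded. As $\sigma$ may be arbitrarily close to $1+2\kappa$, we conclude that
$$|y_n|=o(n^{-\kappa'})\quad\text{for every }\kappa'<\frac{2+4\kappa}{p+2}.$$
The map $\kappa\mapsto(2+4\kappa)/(p+2)$ is an increasing contraction with fixed point $k$. Iterating proves the first two assertions.

*Step 3: the negative definite case.* Let $\omega_1=1$ and $\omega_{n+1}=\omega_n/a_n$, so that $\omega_n$ is comparable to $n^\alpha$. For (2) take $\omega=t^\alpha$. By (8), inequality (10) also holds for partial sums with these weights. Multiplying (11) by $\omega_{n+1}$ and summing over $n<N$, we obtain
$$\frac{\omega_N}2\big(|y_N|^2-|y_{N-1}|^2\big)\ge\omega_N\big(\langle y_N,v_N\rangle-|v_N|^2\big)\ge-C+c\sum_{n<N}\omega_nE_n .$$
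If the series diverged, $|y_N|$ would eventually be strictly increasing. This contradicts $y_N\to0$. ∎

### 3.2 Basins of measure zero

**Theorem 6.** *Let $x^*$ be a critical point of order $p$ with $\nabla^2g(x^*)\succeq0$. Assume that either $P$ is one-sided and $\alpha<\alpha_p$, or $P$ is negative definite. Then the basin of $x^*$ is null, both for (2) and for (3).*

**Proof.** *Step 1: summability.* By Lemma 5 we can fix $\sigma>1$ with $\sigma\ge\alpha$ such that every trajectory converging to $0$ satisfies
$$\sum n^\sigma|v_n|^2<\infty,\qquad\sum\big(|v_n|+r_n+|y_n|^{p-2}\big)<\infty.\tag{14}$$
Since $|x_n-x_{n-1}|\le C(|v_n|+r_n)$, it follows that $\sum|z_{n+1}-z_n|<\infty$. For (2), the bound on $G$ in the proof of Lemma 4 gives $\int|\dot z|\,dt<\infty$.

For large $n$, the matrix $H_n=\nabla^2g(z_n)$ has exactly $d$ eigenvalues $\lambda_{n,1},\dots,\lambda_{n,d}$ near zero. Let $K_n$ be the corresponding spectral subspace. Differentiating $\nabla g(y+\eta(y))=\nabla\varphi(y)$ shows that $\nabla^2g(y+\eta(y))$ has norm $\mathcal O(|y|^{p-2})$ on the graph of $D\eta(y)$, which has dimension $d$. The min-max principle and (9) therefore give
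$$|\lambda_{n,j}|\le C\big(|\Pi z_n|^{p-2}+|u(z_n)|\big)\le C\big(|y_n|^{p-2}+|v_n|+r_n\big).$$
Hence
$$\varepsilon_n:=n^{-2}+|z_{n+1}-z_n|+\max_j|\lambda_{n,j}|$$
is summable.

For (2), replace the middle term by $\int_n^{n+1}|\dot z|\,dt$. The small eigenvalues are then integrable functions of $t$ of bounded variation, so $\varepsilon_n$ is again summable.

*Step 2: the Jacobian.* Apply Lemma 2 with $S=K\times K$, $F=K^\perp\times K^\perp$ and a suitable $\nu<1$. Let $\pi$ and $\pi_n$ be the orthogonal projections onto $S$ and $K_n\times K_n$. After shrinking $U$, the quantities $|\xi|$, $|\pi\xi|$ and $|\pi_n\xi|$ are uniformly comparable on the cone $|\xi_F|\le|\xi_S|$ whenever $X_n\in U$.

Fix $N\ge n_0$ and a translate of $S$. Let $Z$ be the Borel set of states $X_N$ in this translate whose trajectories remain in $U$ and converge to $0$. By Fubini's theorem and a union over $N$, it suffices to show that $Z$ has $2d$-dimensional measure zero.

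By Lemma 2, each of the maps
$$\Psi_n:X_N\mapsto\pi X_n=(y_n,v_n)$$
is injective on $Z$. Fix a point of $Z$, and let $D_n:S\to\mathbb R^{2m}$ be the derivative of $X_n$ with respect to $X_N$ along $S$. Again by Lemma 2, $D_n$ is injective and its range lies in the cone. Thus the $2d$-dimensional Jacobian $J_n$ of $\pi_nD_n$ is positive and comparable to $|\det D\Psi_n|$.

The spectral gap gives $\pi_{n+1}=\pi_n+\mathcal O(\varepsilon_n)$. Moreover, $\pi_n$ commutes with $M_n(H_n)$, and $|D_n\xi|\le C|\pi_nD_n\xi|$. Using also (4) in the continuous case, we obtain
$$\pi_{n+1}D_{n+1}=\big(M_n(H_n)+\mathcal O(\varepsilon_n)\big)\pi_nD_n .$$
The determinant of $M_n(H_n)$ on $K_n\times K_n$ equals
$$\prod_{j=1}^d(a_n-b_n\lambda_{n,j})\ \text{ for (3)},\qquad \exp\Big(-\frac{\alpha d}n-b(n)\sum_{j=1}^d\lambda_{n,j}\Big)\ \text{ for (2)}.$$
In both cases $J_{n+1}=(1-\alpha d/n+\mathcal O(\varepsilon_n))J_n$. Since $\sum\varepsilon_n<\infty$ and every $J_n$ is positive,
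$$\inf_{n\ge N}\ n^{\alpha d}|\det D\Psi_n|>0\quad\text{at every point of }Z.\tag{15}$$

For (2), the injectivity and (15) extend to all real times $t\ge N$, after shrinking $U$ and enlarging $n_0$. Indeed, the derivative of the flow from $n$ to $t\in[n,n+1]$ is uniformly close to the limiting linear flow. That flow preserves $S$ and $F$, and it and its inverse are bounded over a unit time interval. In Step 3 we then use real times.

*Step 3: comparing volumes.* Suppose that $|Z|>0$. By (14), (15) and Egorov's theorem, there are $c>0$ and a compact set $Z'\subset Z$ with $|Z'|>0$ on which

- $|\det D\Psi_n|\ge cn^{-\alpha d}$ for all $n\ge N$, and
- $\sum n^\sigma|v_n|^2$ converges uniformly.

By the Cauchy–Schwarz inequality, uniformly on $Z'$,
$$|y_n|\le\sum_{i>n}|v_i|=o\big(n^{(1-\sigma)/2}\big).$$
Also $\sum n^\sigma\int_{Z'}|v_n|^2<\infty$, so $n^{\sigma+1}\int_{Z'}|v_n|^2\to0$ along a subsequence. For large $n$ in this subsequence, Chebyshev's inequality gives a set $Z_n\subset Z'$ with $|Z_n|\ge|Z'|/2$ on which $|v_n|\le n^{-(1+\sigma)/2}$.

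Thus $\Psi_n(Z_n)$ lies in a product of two balls of $K$ with total volume $o(n^{-\sigma d})$. Since $\Psi_n$ is injective on $Z_n$, the change of variables formula yields
$$\frac c2|Z'|\,n^{-\alpha d}\le|\Psi_n(Z_n)|=o(n^{-\sigma d}).$$
This contradicts $\sigma\ge\alpha$. ∎

### 3.3 Basins with nonempty interior

**Theorem 7.** *Let $x^*$ be a critical point of order $p$ with $\nabla^2g(x^*)\succeq0$. Assume that the restriction of $P$ to the unit sphere of $K$ has a strict local minimum with positive value. If $\alpha\ge\alpha_p$, then the basin of $x^*$ has nonempty interior, both for (2) and for (3).*

**Proof.** We use the Emden–Fowler variables
$$w_n=n^ky_n,\qquad q_n=n^{k+1}v_n+kw_n,$$
and the functions
$$W(w)=P(w)-\tfrac12k(\alpha-1-k)|w|^2,\qquad\mathcal H(w,q)=\tfrac12|q|^2+W(w).$$
Since $\alpha-1-k>0$, the hypothesis gives a strict local minimizer $\bar w\ne0$ of $W$. Choose a small closed ball $D$ around $(\bar w,0)$ and $\varepsilon>0$ such that $\mathcal H>\mathcal H(\bar w,0)+2\varepsilon$ on the part of $D$ outside the concentric ball $D'$ of half the radius.

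Suppose that $(w_n,q_n)\in D$ and $r_n\le C_1n^{-2k-2}$. Then $E_n\le Cn^{-2k-2}$, where $C$ depends only on $D$. If $C_1$ and then $n$ are large enough, (8) gives $r_{n+1}\le C_1(n+1)^{-2k-2}$.

Moreover, $R_n=\mathcal O(n^{-k-2-\vartheta})$ with $\vartheta=\min\{1,k\}$. Substituting into (7), we find
$$w_{n+1}=w_n+\frac{q_n}n+\mathcal O(n^{-2}),\qquad q_{n+1}=q_n-\frac{(\alpha-\alpha_p)q_n+\nabla W(w_n)}n+\mathcal O(n^{-1-\vartheta}).$$
Since $\alpha\ge\alpha_p$, it follows that
$$\mathcal H(w_{n+1},q_{n+1})\le\mathcal H(w_n,q_n)+Cn^{-1-\vartheta}.$$

For large $N$, consider the states $X_N$ such that $(w_N,q_N)$ is interior to $D'$,
$$\mathcal H(w_N,q_N)<\mathcal H(\bar w,0)+\varepsilon,\qquad r_N<C_1N^{-2k-2}.$$
They form a nonempty open set. Along their trajectories, the steps of $(w_n,q_n)$ are $\mathcal O(1/n)$ and the total increase of $\mathcal H$ is less than $\varepsilon$. By induction, $(w_n,q_n)$ never leaves $D'$ and the bound on $r_n$ persists. Hence $X_n\to0$. ∎

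For $p=3$, the hypothesis of Theorem 7 implies that $P$ is one-sided. Indeed, at the minimizer $e$ on the sphere we have $\nabla^2P(e)\succeq3P(e)I$, and
$$\langle\nabla P(y),e\rangle=\tfrac12\langle\nabla^2P(e)y,y\rangle.\tag{16}$$
Such a saddle, of any corank, is therefore avoided if and only if $\alpha<5$.

### 3.4 The optimality conditions satisfied by the limits

We can now state the main result.

**Theorem 8.** *The following statements hold both for (2) and for (3).*

*(i) Let $\alpha<5$. For almost all initial data, the limit $x^*$, if it exists, satisfies $\nabla g(x^*)=0$ and $\nabla^2g(x^*)\succeq0$. If $K=\ker\nabla^2g(x^*)\neq\{0\}$, it also satisfies*
$$0\in\operatorname{conv}\big\{\Pi\nabla^3g(x^*)[y,y]:\ y\in K,\ |y|=1\big\}.\tag{17}$$
*If $\dim K\le1$, then $g(x)\ge g(x^*)-C|x-x^*|^5$ near $x^*$.*

*(ii) Let $x^*$ be a critical point of corank one and order $p$ which is not a local minimizer. Its basin has positive measure if and only if $\nabla^2g(x^*)\succeq0$, $p$ is odd and $\alpha\ge\frac{p+2}{p-2}$.*

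*(iii) Let $g$ be real analytic and $\alpha\le1$. For almost all initial data, a limit of corank at most one is a local minimizer.*

**Proof.** By (6), the critical points covered by Theorem 6 are isolated, so there are at most countably many. Discard their basins and the null set of Proposition 3.

If (17) fails, separating $0$ from the convex hull shows that $p=3$ and $P$ is one-sided. Such limits have been discarded when $\alpha<5$.

When $\nabla^2g(x^*)\succeq0$, the function $g$ is locally strongly convex along $K^\perp$. Hence
$$g(x)-g(x^*)\ge\varphi(\Pi(x-x^*))\quad\text{near }x^*.$$
In corank one we have discarded the case $p=3$, and the case $p=4$ with $P<0$. In all remaining cases $\varphi(y)\ge-C|y|^5$. This proves (i).

In (ii), a point with semidefinite Hessian has either odd order or a negative definite leading form. For odd order the hypothesis on $P$ in Theorem 7 holds, because the unit sphere of $K$ consists of two points. So (ii) follows from Proposition 3 and Theorems 6 and 7.

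Finally, $\alpha_p>1$ for every $p$, and an analytic $\varphi$ either has finite order or vanishes near $0$. This gives (iii). ∎

**Remark 9.** At a local minimizer, $\nabla^3g(x^*)$ vanishes on $K$. In corank one this is the same as (17). In higher corank, (17) cannot be strengthened to this condition, as the following example for (2) shows.

Let $\alpha>1$, choose an integer $p>6$ with $\alpha_p\le\alpha$, and let
$$g(x)=x_1^p+x_1^2x_2^2+x_2^3$$
near $0\in\mathbb R^2$. Put $k=2/(p-2)<1/2$. As long as $|x_2|+|\dot x_2|\le t^{-3}$, the proof of Theorem 7 applies to $x_1$, with an additional error $\mathcal O(t^{-6})$ in $R$. It keeps $x_1$ comparable to $t^{-k}$.

The second coordinate solves
$$\ddot x_2+(\alpha/t+b\mu)\dot x_2+\mu x_2=0,\qquad\mu=2z_1^2+3z_2 .$$
Here $\mu$ is comparable to $t^{-2k}$ and $\dot\mu=\mathcal O(\mu/t)$. The function $Q=\mu x_2^2+\dot x_2^2+\gamma\mu x_2\dot x_2$ therefore satisfies $\dot Q=-(\gamma+o(1))\mu Q$. At large times the inequality $Q<t^{-8}$ persists, and it implies $|x_2|+|\dot x_2|<t^{-3}$. Hence the basin of $0$ has interior points, although $\nabla^3g(0)\ne0$ on $K=\mathbb R^2$.

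### 3.5 Comparison with the gradient flow

Among saddles with nonsingular cubic part, the one-sided ones include all those that trap the gradient flow.

**Theorem 10.** *Let $x^*$ be a critical point of order $3$ with $\nabla^2g(x^*)\succeq0$, and suppose that $\nabla P$ vanishes only at $0$. If the flow $\dot x=-\nabla g(x)$ converges to $x^*$ from a subset of $\mathbb R^m$ of positive measure, then $P$ is one-sided. In particular, the basin of $x^*$ for (2) and for (3) is null when $\alpha<5$.*

**Proof.** By (6) and $|g(x)|\le C(|\Pi x|^3+|u(x)|^2)$, we have $|\nabla g|\ge c|g|^{2/3}$ near $0$. Along a trajectory converging to $0$, this gives $g(x(t))=\mathcal O(t^{-3})$ and
$$|x(t)|\le\int_t^\infty|\dot x|\le Cg(x(t))^{1/3}=\mathcal O(1/t).$$
By (5), $\dot u=-Au+\mathcal O(|x||u|+|y|^3)$. Hence $u=\mathcal O(t^{-3})$ and $\dot y=-\nabla P(y)+\mathcal O(t^{-3})$. In the time $\tau=\log t$, the bounded function $w=ty$ solves
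$$w'=-\nabla\big(P-\tfrac12|\cdot|^2\big)(w)+\mathcal O(e^{-\tau}).$$
A bounded solution of a finite dimensional analytic gradient system with exponentially decaying forcing converges [11]. Thus $tx(t)$ converges to a point of $K$.

Suppose that $P$ is not one-sided, and fix $\bar w\in K$. By (16), $\nabla^2P(\bar w)$ is not positive definite. Write $K=K_1\oplus K_2$, where $K_1\ne\{0\}$ corresponds to its nonpositive eigenvalues and the eigenvalues on $K_2$ are at least $\mu>0$.

Consider two trajectories with $|tx(t)-\bar w|<\varepsilon$ for $t\ge T$, where $T$ is large. Their difference $\xi=\xi_1+\xi_2+\xi_3\in K_1\oplus K_2\oplus K^\perp$ solves
$$\dot\xi=-\Big(\nabla^2g(0)+\frac1t\nabla^3g(0)[\bar w]+\mathcal O(\varepsilon/t)\Big)\xi .$$
Put $Q=|\xi_1|^2-|\xi_2|^2-|\xi_3|^2$. The terms of size $|\xi||\xi_3|/t$ in $\dot Q$ are absorbed by Young's inequality, since $A\succ0$. We obtain
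$$\dot Q\ge\frac{2\mu}t\big(|\xi_2|^2+|\xi_3|^2\big)-\frac{C\varepsilon}t|\xi|^2\ge-\frac{C\varepsilon}tQ,$$
provided $C\varepsilon\le\min\{1,\mu\}$. If $Q(T)>0$, then $Q(t)\ge c/t$, which contradicts $|\xi|=\mathcal O(1/t)$.

So the positions at time $T$ of these trajectories meet each translate of $K_1$ at most once, and they form a null set. Cover $K$ by countably many such balls around points $\bar w$, and let $T$ run through the large integers. It follows that the gradient flow converges to $0$ only from a null set, contrary to the assumption. ∎

## 4 The convergence to local minimizers

In this section $g$ is smooth and coercive and has finitely many critical points. Its Hessian need not be bounded. For (2) we assume $b(t_0)>0$, so that $b$ is bounded below by a positive constant.

**Proposition 11.** *(i) Every solution of (2) is global and converges to a critical point.*

*(ii) Suppose that $|\nabla g(x)|\ge c|x-x^*|^3$ near each critical point $x^*$. For every $R>0$ there is $s_0>0$ such that, if $s<s_0$ and*
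$$|x_1|\le R,\qquad|x_1-x_0|\le R\sqrt s,\tag{18}$$
*then the iterates of Nesterov's method remain in a ball independent of $s$ and converge to a critical point.*

**Proof.** (i) Put $G=\nabla g(z)$. Since $\dot z=(1+\mathcal O(1/t))\dot x-bG$, we have
$$\frac d{dt}\Big(g(z)+\frac12|\dot x|^2\Big)\le-\frac b2|G|^2+\frac C{t^2}|\dot x|^2 .$$
By Gronwall's lemma and coercivity, $z$, $\dot x$ and $x$ are bounded, and $\int|G|^2dt<\infty$. As $\dot G$ is bounded, $G\to0$, and so $\ddot x\to0$. Boundedness of $x$ then forces $\dot x\to0$. The cluster set of $x$ is a connected set of critical points, hence a single point.

(ii) Put $h=\sqrt s\le1$ and
$$G_n=\nabla g(z_n),\qquad V_n=\frac{x_{n+1}-x_n}h,\qquad Q_n=a_{n+1}V_n,\qquad W_n=Q_n-hG_n .$$
Then $z_{n+1}=z_n+hW_n$ and $V_{n+1}=Q_n-hG_{n+1}$.

Choose $c_0$ such that $g(z_1)+\frac12|V_1|^2\le c_0-1$ for all data satisfying (18). Suppose that $g(z_n)+\frac12|V_n|^2\le c_0$ for $n\le N$. Then $z_n$, $V_n$ and $G_n$ are bounded for $n\le N+1$, independently of $h$ and $N$. With sums over $1\le n\le N$, define
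$$\Gamma=\sum\big(h^2|G_n|^2+(1-a_{n+1})|V_n|^2\big),\qquad\Lambda=h^3\sum|V_n|^3,\qquad\Theta=h^2\sum|G_{n+1}-G_n|^2 .$$
We prove three inequalities, valid for small $h$.

First, consider the energy of Verlet type (compare [19])
$$\mathcal E_n=g(z_n)+\tfrac12|V_n|^2+\tfrac h2\langle G_n,V_n\rangle .$$
The trapezoidal rule gives
$$g(z_{n+1})-g(z_n)\le\tfrac h2\langle G_n+G_{n+1},W_n\rangle+Ch^3|W_n|^3 .$$
Since $\mathcal E_{n+1}=g(z_{n+1})+\frac12|Q_n|^2-\frac h2\langle G_{n+1},Q_n\rangle$, Young's inequality yields
$$\mathcal E_{n+1}-\mathcal E_n\le-\tfrac14(1-a_{n+1})|V_n|^2-\tfrac12h^2|G_n|^2+\tfrac14h^2|G_{n+1}-G_n|^2+Ch^3|W_n|^3 .$$
Therefore
$$\mathcal E_{N+1}+\tfrac14\Gamma\le\mathcal E_1+\Theta+C\Lambda.\tag{19}$$

Second, we have $W_n-W_{n-1}=(a_{n+1}-1)V_n-2hG_n+hG_{n-1}$ and
$$|G_{n+1}-2G_n+G_{n-1}|\le Ch|W_n-W_{n-1}|+Ch^2\big(|W_n|^2+|W_{n-1}|^2\big).$$
Summation by parts gives $\Theta\le Ch^2+h^2\sum_{n=2}^N|G_n||G_{n+1}-2G_n+G_{n-1}|$. By Young's inequality,
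$$\Theta\le Ch(1+\Gamma+\Lambda).\tag{20}$$

Third, let $Y$ be a smooth vector field equal to $x-x^*$ near each critical point $x^*$. On the bounded region under consideration,
$$|Y|^3\le C|\nabla g|,\qquad Y(z_{n+1})-Y(z_n)=hW_n+\mathcal O(h|G_n|^2).$$
The second relation holds because the error vanishes near the critical points, while $|G_n|$ is bounded below elsewhere.

Put $\Phi_n=|V_n|\langle V_n,Y(z_n)\rangle$. Replace successively $V_n$ by $Q_n$, then $z_n$ by $z_{n+1}$, and then $Q_n$ by $V_{n+1}$. This gives
$$\begin{aligned}\Phi_{n+1}-\Phi_n\ge{}&h|V_n|^3-C(1-a_{n+1})|V_n|^2-Ch^2|V_n|^2|G_n|\\&-Ch\big(|G_n|^2+|G_{n+1}|^2+|V_{n+1}||G_{n+1}|^{4/3}\big).\end{aligned}$$
Apply Young's inequality to the two mixed terms, sum, and multiply by $h^2$. We obtain
$$\Lambda\le Ch(1+\Gamma).\tag{21}$$

For small $h$, (19)–(21) imply $\mathcal E_{N+1}+\Gamma/8\le\mathcal E_1+Ch$. This closes the induction and bounds $\Gamma$ and $\Lambda$ independently of $N$. Hence $G_n\to0$ and $V_n\to0$. Since the critical set is finite, the iterates converge. ∎

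**Theorem 12.** *Let $\alpha<5$. Suppose that each degenerate critical point of $g$ either has order $3$ and a one-sided leading form, or has corank one and order $4$. Then the solution of (2) converges to a local minimizer of $g$ for almost all initial data. For every $R>0$ and all sufficiently small $s$, the same holds for Nesterov's method and almost all initial data satisfying (18).*

**Proof.** By (6), Proposition 11 applies, so the trajectories are bounded and converge. Cutting off $g$ outside a large ball makes its Hessian bounded without changing the trajectories that stay inside. For (2) we use a sequence of balls. For Nesterov's method one ball suffices, and we take $s<1/L$ for the modified function. Every critical point that is not a local minimizer is covered by Proposition 3 or by Theorem 6. ∎

By Thom's classification [3], the hypothesis on the degenerate critical points holds for every member of a generic family of functions with at most two parameters. We now check it for the examples of Section 1.2, both of which are coercive.

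*Example 1.* Let $x$ be critical, let $I=\{i:x_i=0\}$, and let $\ell_i=\langle B_i,Bx^3-c\rangle$, where $B_i$ are the columns of $B$. Then $\ell_i=0$ for $i\notin I$. So $Bx^3$ is the projection of $c$ onto the span of these columns, and $I$ determines $x$. For $c$ outside finitely many hyperplanes, every $I$ occurs and $\ell_i\ne0$ for all $i\in I$.

The Hessian is $DB^TBD$ with $D=\operatorname{diag}(3x_i^2)$, so its kernel is $\mathbb R^I$. If $I\ne\emptyset$, the leading form is $\sum_{i\in I}\ell_iy_i^3$. It is one-sided, with $e=(\ell_i)_{i\in I}$. If $I=\emptyset$, then $x$ is the global minimizer.

*Example 2.* Put $\Delta=X^3-B$, so that $\nabla g(X)=X^2\Delta+X\Delta X+\Delta X^2$. In an eigenbasis of $X$, with eigenvalues $\xi_i$, criticality reads
$$(\xi_i^2+\xi_i\xi_j+\xi_j^2)\Delta_{ij}=0 .$$
Thus $\Delta$ is supported on $\ker X$, and $X$ and $B$ are simultaneously diagonal. If $\lambda_i$ are the eigenvalues of $B$, there is a set $I$ such that $\xi_i=0$ for $i\in I$ and $\xi_i^3=\lambda_i$ otherwise. In particular there are finitely many critical points.

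The quadratic term of $g(X+Y)$ is diagonal in the entries of $Y$. Its coefficients are positive for $i,j\notin I$, equal $\xi_i(\lambda_i-\lambda_j)\ne0$ for $i\notin I$, $j\in I$, and vanish for $i,j\in I$. Hence the kernel is the $I\times I$ block, and for $I\neq\emptyset$ the leading form is $\operatorname{tr}(\Delta Y^3)$. Its derivative in the direction $\Delta$ is
$$2\|\Delta Y\|_F^2+\operatorname{tr}(\Delta Y\Delta Y)\ge\|\Delta Y\|_F^2>0\qquad(Y\ne0),$$
since $\Delta$ is invertible on that block. So the leading form is one-sided.

In both examples the global minimizer is the only local minimizer, and Theorem 12 proves the assertion of Section 1.2.

## 5 Conclusions

The convex theory asks for $\alpha\ge3$ in order to obtain the accelerated rate. The nonconvex problem supplies a condition in the opposite direction: the cubic saddles of Theorem 7 are avoided exactly when $\alpha<5$. In the range $3\le\alpha<5$, Nesterov's method has both properties. Vanishing damping therefore affects which critical points are reached, and not only the speed of convergence.

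Our results have three limitations. They hold for almost all positions and velocities, so they do not cover an initial velocity that is exactly zero. The assumption $\gamma>0$ is used to damp the nondegenerate directions, and equation (1) would require a different argument. Finally, we have not treated non-strict saddles that form continua, as happens in overparametrized models.
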